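# Infinite Cascade of Chern Transitions at a Quasi-Periodically Modulated Quadratic Band Crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how a two-dimensional quadratic band crossing responds to a one-dimensional Aubry-André potential of strength $W$. Numerical work on this model found the crossing to be stable, with phases of Chern number $C=\pm1$ appearing only at sizable $W$. We prove that neither statement holds at weak potential. The crossing splits into two Dirac cones whose separation is linear in $W$ and follows an exact devil's staircase. For small $W$ we solve the clean critical lines completely: the system is an insulator precisely on the plateaus of the staircase, with $C=\pm1$ when the plateau label is odd and $C=0$ when it is even. Every interval $0<W<W_1$ therefore contains infinitely many topological transitions. Beyond weak coupling, we obtain a parity rule for $C$ and the exact localization length at the crossing momentum.

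## I. Introduction

Chern insulators arise when a band crossing is gapped by breaking time-reversal symmetry [1]. A quadratic band crossing point (QBCP) carries twice the Berry phase of a Dirac point, so the Chern number changes by two across it. It also has a finite density of states, and it can split into Dirac cones when rotation symmetry is broken [2]. Uncorrelated disorder was found numerically to insert gapless $C=\pm1$ phases at such a transition, however weak the disorder is [3].

Quasi-periodic potentials act differently. Simulations have found flat topological bands, unusual transitions and a reversal of the Chern number in two dimensions [4–6], and fractal sequences of topological phases in Fibonacci chains [7]. On the rigorous side, Weyl points survive a weak quasi-periodic potential if their separation is not resonant with it [8]. In bilayer graphene, a *periodic* one-dimensional potential splits the QBCP into two cones, which become gapped on reaching the mini-zone boundary [9].

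For quasi-periodic modulations of a QBCP, Lee and Pixley found stability under a two-dimensional potential [10]. The closest work to ours is by Liquito, Gonçalves and Castro [11], who computed the phase diagram for a one-dimensional potential. They concluded that the QBCP is stable at small $W$ and splits for $W\gtrsim3$. They found $C=\pm1$ phases only at larger $W$, including some small isolated bubbles.

In this work we treat the model of Ref. [11] analytically. Its phase diagram is confirmed outside strips of width $O(W^4)$ around the clean transition lines. On those lines the picture changes. The splitting mechanism of Ref. [9] operates at every $W>0$, and the cones pass through a dense set of resonances. We show that each resonance opens a full gap and that its parity fixes $C$. The main result is Theorem 1.

Section II introduces the model and an exact reduction. Section III gives the topological, spectral and localization results, and Sec. IV discusses them. Three appendices contain the longer proofs.

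## II. Model and methods

The clean Hamiltonian is $\mathbf h(\mathbf k)\cdot\boldsymbol\sigma$, with

$$
\begin{aligned}
h_x&=2\sin k_x\sin k_y,\\
h_y&=1+\tfrac{B+1}{2}(\cos k_x+\cos k_y),\\
h_z&=2(\cos k_x-\cos k_y).
\end{aligned}\tag{1}
$$

It has $C=2$ for $B<-2$, $C=0$ for $-2<B<0$ and $C=-2$ for $B>0$. Both orbitals feel the potential

$$V=2w\cos(Qy+\theta),\qquad w=W/4,\qquad Q=2\pi\beta,$$

with $\beta$ irrational. The Fermi level is $E=0$, and "gapped" refers to this energy. We write $a\lesssim b$ for an inequality up to a constant, and $\{\cdot\}$ for the fractional part.

Complex conjugation combined with $(-1)^{x+y}\sigma_x$ maps $B\to-2-B$ and $C\to-C$. It therefore suffices to study $B\le-1$.

At fixed $k_x$ the system is a chain $H(k_x)$. By Aubry duality [12], it has the same spectrum as

$$
(\hat H\psi)_j=\mathbf h(k_x,k_j)\cdot\boldsymbol\sigma\,\psi_j+w(\psi_{j+1}+\psi_{j-1}),\qquad k_j=k+jQ, \tag{2}
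$$

for any $k$. In particular, it is gapped whenever $\min_{k_y}|\mathbf h|>2w$.

**Exact reduction.** Set $t=\sqrt{17}/2$ and rotate the Pauli matrices to

$$\tau_1=\sigma_x,\qquad \tau_2=(2\sigma_y-\tfrac12\sigma_z)/t,\qquad \tau_3=(\tfrac12\sigma_y+2\sigma_z)/t .$$

On the critical line $B=-2$,

$$
H(k_x)=2s\sin k_y\,\tau_1+\Delta\,\tau_2+(\mu-t\cos k_y)\,\tau_3+V, \tag{3}
$$

$$
s=\sin k_x,\qquad \Delta=\frac{2(1-\cos k_x)}{t},\qquad \mu=\mu_0\,\frac{2+15\cos k_x}{17}, \tag{4}
$$

with $\mu_0=t$. Other values of $\mu_0$ will serve as deformations. At $k_x=0$ the chain decouples:

$$
H(0)=A_\theta\oplus(-A_{\theta+\pi}),\qquad A_\theta=\mu_0-t\cos k_y+2w\cos(Qy+\theta). \tag{5}
$$

Here $A_\theta$ is the almost Mathieu operator. We use three known facts about it.

- **(F1)** Its spectrum is independent of $\theta$ and is the support of the integrated density of states (IDOS), which is continuous. In a gap, the IDOS equals $\{n\beta\}$ for a unique integer $n\ne0$, called the label [13].
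- **(F2)** If $w>0$ and $2w\neq t$, every label belongs to an open gap [14].
- **(F3)** On the spectrum, the Lyapunov exponent is $\max\{0,\ln(2w/t)\}$ [15].

For $\mu_0=t$, let $N(W)$ be the IDOS of $A_\theta$ at zero energy. Let $I_n$ be the set of $W>0$ for which zero lies in the gap with label $n$.

**Chern numbers.** Along a path of gapped chains with Fermi projector $\Pi(\lambda)$, the Berry flux is, up to a sign convention,

$$\int d\lambda\,\mathcal T\big(\Pi[\partial_\lambda\Pi,[y,\Pi]]\big),$$

where $\mathcal T$ is the trace per site. The flux is real. For a closed path it is an integer and a homotopy invariant [16], and for the $k_x$ loop it equals $C$.

## III. Results

### A. Topological Properties

**Theorem 1.** *Let $\beta$ be the golden ratio, or any number with $|e^{inQ}-1|\gtrsim1/|n|$ for all $n\neq0$. There is $W_0>0$ such that, for $B=-2$ and $0<W<W_0$:*

*(a) $H(k_x)$ is gapped for every $k_x\ne0$. The two-dimensional system is therefore gapped if and only if $W$ lies in some $I_n$.*

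*(b) For $W\in I_n$, $C=1$ if $n$ is odd and $C=0$ if $n$ is even.*

*On the line $B=0$ the same holds with $k_x\to k_x+\pi$ and $C\to-C$.*

Theorem 3 below shows that the $I_n$ are intervals, ordered as the numbers $\{n\beta\}$, and that they accumulate at $W=0$. Labels of each parity are dense in this ordering. Hence infinitely many insulators of both kinds lie between any two of these intervals. Since a gap survives small changes of $B$, each insulator occupies an open region of the $(B,W)$ plane.

The proof rests on the following lemma, proved in Appendix B. In it, $s$, $\Delta$ and $\mu$ in Eq. (3) are independent parameters, and $\eta=|s|+|\Delta|+|\mu-\mu_0|$.

**Lemma.** *(i) There are $\eta_0,w_0>0$ such that, if $w\le w_0$, $|\mu_0|\le2t$, $0<\eta\le\eta_0$ and the chain (3) is gapless, then $\min(|s|,|\Delta|)\le\eta^4$.*

*(ii) Suppose also that zero lies in gap $n$ of $A_\theta$, and that $\eta_0,w_0$ are small enough depending on $n$. Then $|s|\le\eta^4$ if $n$ is odd, and $|\Delta|\le\eta^4$ if $n$ is even.*

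*Proof of Theorem 1.* (a) Consider the loop (4) with any $|\mu_0|\le2t$. If $\Delta>2w$, the chain is gapped. Otherwise $k_x=O(\sqrt w)$, so $\eta$ is small and comparable to $|k_x|$. For $k_x\neq0$ we then have $\min(|s|,\Delta)\gtrsim\eta^2$, and part (i) of the Lemma gives a gap.

(b) By (F2), gap $n$ stays open as $w$ decreases, and its edges move continuously. Lower $w$ while adjusting $\mu_0$ to keep zero inside that gap. By (a), the whole loop stays gapped, so $C$ does not change. We may thus take $w$ as small as we wish at fixed $n$. Then $\mu_0$ approaches $t\cos(\pi\{n\beta\})$, which lies strictly between $-t$ and $t$.

*Even $n$.* Replace $\Delta$ by $\Delta+d$, with $0\le d\le1$. The gap can close only where $\Delta+d\le2w$. There $\eta$ is small and $\Delta+d\gtrsim\eta^2$, so part (ii) excludes a closing when $\eta>0$. The point $\eta=0$ is gapped by Eq. (5). At $d=1$ we can switch off $w$. The resulting vector $\mathbf h$ never points along $-\tau_2$, so $C=0$.

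*Odd $n$.* Replace $\Delta$ by $u\Delta$, and consider $|k_x|\le\pi/2$, $0\le u\le1$. Since $|\mu|$ stays below $t$, we have $|\mathbf h|\ge c_n|s|$ with $c_n>0$. The gap can close only where $|s|\le2w/c_n$. There $\eta$ is small and comparable to $|s|$, so part (ii) and Eq. (5) again exclude a closing.

We can therefore deform the loop $u=1$ into two pieces in the $(k_x,u)$ plane. The first is the segment $u=0$, $|k_x|\le\pi/2$. The second is the upper half of the boundary of the rectangle $[\pi/2,3\pi/2]\times[-1,1]$.

Complex conjugation, with the $\tau_a$ in their standard representation, maps $(k_x,u)\to(-k_x,-u)$ and preserves the flux along a path. It reverses the segment, which therefore carries no flux. It maps the upper half of the rectangle to the lower half with the same sense of circulation. The closed rectangle thus has Chern number $2C$.

On the rectangle, $|\mathbf h|$ is bounded below independently of $w$, so we may set $w=0$. The Chern number is then the signed count of points where $\mathbf h$ is along $+\tau_2$. There are two, at $u=1$, $k_x=\pi$, $\cos k_y=\mu/t$. Both have Jacobian

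$$\frac{\partial(h_3,h_1)}{\partial(k_x,k_y)}=2t\sin^2k_y>0 .$$

The corresponding two points are the only ones that contribute in the clean model with $B$ just below $-2$, whose Chern number is 2. Hence $2C=2$. ∎

The last step is a version of Haldane's half-integer counting [1]. An odd resonance gaps the crossing without breaking time reversal, so $C$ lies midway between the two clean values.

The parity of $C$ can be fixed over an explicit range of $W$. The proof is in Appendix C.

**Proposition 2.** *Let $\beta$ be any irrational, $B=-2$ and $0<W<16/\sqrt{17}\approx3.88$. If the system is gapped, then $W\in I_n$ for some $n$, and $C\equiv n\pmod2$.*

### B. Gapped/Gapless Regions

Let $\Sigma$ be the set of $W>0$ for which $H(0)$ is gapless at $B=-2$. The next result needs no smallness assumption.

**Theorem 3.** *For every irrational $\beta$, $N(W)$ is continuous and nondecreasing, and rises from $0$ to $1/2$. For each $n$ with $\{n\beta\}<1/2$, the set $I_n$ is a nonempty open interval, except possibly for one label with $\{n\beta\}=N(\sqrt{17})$. The complement $\Sigma$ of these intervals is uncountable and nowhere dense, and it accumulates at $0$ and $\infty$.*

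*Proof.* Rescale $A_\theta$ to $A=xD+v$, where

$$x=1/W,\qquad D=t(1-\cos k_y)\ge0,\qquad v=\tfrac12\cos(Qy+\theta).$$

Monotonicity follows from $D\ge0$, and continuity from (F1). The two limits are the IDOS at zero of $D$ and of $v$. Equation (7) below shows that $N>0$ for all $W>0$.

We claim that $N$ is not locally constant at any point of $\Sigma$. First, $D+2A^2\ge c>0$. Otherwise there would be unit vectors on which both $D$ and $v$ are arbitrarily small. Such vectors are almost shift invariant, which is impossible because $v_y^2+v_{y+1}^2$ is bounded below. Next,

$$(1+\delta A)(A+\delta D)(1+\delta A)=A+\delta(D+2A^2)+O(\delta^2).$$

By Sylvester's law of inertia, the values of $N$ at $x-\delta$ and $x+\delta$ differ by at least the weight of the IDOS of $A$ in $(-c\delta/2,c\delta/2)$. This weight is positive when zero is in the spectrum, which proves the claim.

Thus $I_n$ is the interior of the interval $N^{-1}(\{n\beta\})$. Suppose this interval were a single point $W_1\ne\sqrt{17}$. Then gap $n$ would lie above zero for $W<W_1$ and below zero for $W>W_1$. It would close at $W_1$, contradicting (F2).

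The remaining statements follow because the numbers $\{n\beta\}$ are countable and dense. ∎

The staircase measures the splitting of the QBCP. Define

$$k_*=\frac{W}{\sqrt{34}\,|\sin\pi\beta|},$$

which is about $0.184\,W$ for the golden ratio.

**Theorem 4.** *Let $\beta$ be irrational and $W$ small.*

*(a) At $B=-2$, for $\mathbf k=O(W)$ and $|E|\le w^2$, the effective Hamiltonian is $\mathbf f\cdot\boldsymbol\sigma+O(W^4)$, with*

$$
\mathbf f=\Big(2k_xk_y,\ \tfrac14(k_x^2+k_y^2-k_*^2),\ k_y^2-k_x^2-k_*^2\Big). \tag{6}
$$

*It has two Dirac cones at $(0,\pm k_*)$, with velocities $2k_*$ and $tk_*$. Moreover,*

$$
\pi N(W)=k_*+O(W^3). \tag{7}
$$

*(b) At $B=-2$ and for $W^4\ll E\ll W^2$, the number of states per cell in $[-E,E]$ is*

$$
\frac{E^2}{\sqrt{17}\,\pi k_*^2}\Big[1+O\Big(\frac{W^4}{E}+\frac{E}{W^2}\Big)\Big]. \tag{8}
$$

*(c) There is a constant $K$ such that the system is gapped, with the clean value of $C$, whenever $|B+2|$ and $|B|$ both exceed $KW^4$.*

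The proof is in Appendix A. For a QBCP, the count in Eq. (8) would be linear in $E$. The finite density of states of the crossing is thus removed by arbitrarily weak modulation.

### C. Localization Properties

Equation (5) and (F3) give the Fermi-level localization length at $B=-2$, $k_x=0$. For every $W\in\Sigma$,

$$
\xi^{-1}=\max\Big\{0,\ \ln\frac{W}{\sqrt{17}}\Big\}. \tag{9}
$$

The threshold is exactly $W_c=\sqrt{17}\approx4.12$, and Theorem 3 shows that $\Sigma$ has points on both sides of it. For the golden ratio and almost every $\theta$, the spectrum of $H(0)$ is absolutely continuous below $W_c$ and exponentially localized above it [17].

The gap closings of the weak-coupling cascade therefore have $\xi=\infty$. Above $W_c$, the gap at $k_x=0$ closes with finite $\xi$.

## IV. Discussion

We have solved the model on its critical lines at weak modulation. Instead of a stable QBCP, each line carries a dense set of insulating intervals with $|C|=0$ or $1$. Odd Chern numbers therefore appear at arbitrarily small $W$, as they do with disorder [3]. Here, however, these phases have a true spectral gap.

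Our results are compatible with the data of Ref. [11], for three reasons.

1. The cones separate along $k_y$. Both project onto $k_x=0$, so the splitting does not show as two points in a spectrum resolved only in $k_x$.
2. The new phases lie within $O(W^4)$ of the clean transition lines.
3. The gaps decrease exponentially with $|n|$ [18], so all but a few fall below the threshold of $0.015$ used there.

Equation (7) places $I_n$ near $W\approx17.1\{n\beta\}$ for the golden ratio. To leading order, the odd labels $n=-3,\,5,\,13,\,-21$ give $W\approx2.5,\,1.5,\,0.59,\,0.36$. It is natural to identify the bubbles of Ref. [11] with the widest odd plateaus, and the large $C=1$ phase with $n=-1$. We have not proved these identifications.

The constant $W_0$ in Theorem 1 is not optimized, and the proof gives a very small value. At the couplings accessible to simulations, our rigorous statements are Proposition 2, Theorem 3 and Eq. (9). The shape of the phases inside the $O(W^4)$ strips remains open. So does the case of a two-dimensional potential, which can preserve the rotation symmetry whose loss causes the splitting.

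## Appendix A: Effective Hamiltonian

Call site $j$ of the chain (2) *soft* if $|\mathbf h(k_x,k_j)|<4w$. For $B\le-1$ this requires $(k_x,k_j)=O(\sqrt w)$ and $B+2=O(w)$. For small $w$, the six nearest sites on either side of a soft site then have $|\mathbf h|\gtrsim1$.

Let $|E|\le w^2$, and restrict $\hat H-E$ to the sites that are not soft. This block has an inverse $R$ with $\|R\|\le1/w$. Let $R_0$ be the inverse of its on-site part and $T$ its hopping part. Then

$$R=\sum_{p=0}^{3}(-R_0T)^pR_0+(R_0T)^2R\,(TR_0)^2 .$$

Between neighbors of soft sites, the $p=1$ term vanishes and all later terms are $O(w^2)$. The Schur complement on the soft sites is therefore

$$\bigoplus_j\big[\mathbf f(k_x,k_j)\cdot\boldsymbol\sigma-E\big]+O(w^4)$$

in operator norm, where

$$\mathbf f(\mathbf k)=\mathbf h(\mathbf k)-w^2\sum_\pm\frac{\mathbf h(k_x,k_y\pm Q)}{|\mathbf h(k_x,k_y\pm Q)|^2}.$$

The sum is even in $\mathbf k$. At $B=-2$ we have $\mathbf h(0,Q)=(1-\cos Q)(0,\tfrac12,2)$, so the correction at $\mathbf k=0$ is $-k_*^2(0,\tfrac14,1)$.

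Since $\mathbf f-\mathbf h=O(w^2)$, the bound $|\mathbf f|\lesssim w^2$ forces $\mathbf k=O(w)$ and $B+2=O(w^2)$. In this region, Taylor expansion gives Eq. (6), with $B+2$ added to $f_y$ and an error $O(w^4)$.

Inertia is additive under Schur complements, and the inertia of the eliminated block is constant for $|E|\le w^2$. The number of states in $[-E,E]$ is thus twice the fraction of the Brillouin zone where $|\mathbf f|\le E+O(w^4)$. Linearizing at the two cones gives Eq. (8).

For the scalar chain dual to $A_\theta$, the eliminated block is positive. The negative states come from $k_j^2<k_*^2+O(w^4)$, which gives Eq. (7).

Finally, a gap closing requires $|\mathbf f|=O(w^4)$ at some $\mathbf k$. Since

$$f_z+if_x=(k_y+ik_x)^2-k_*^2+O(w^4),$$

this gives $k_x^2+k_y^2=k_*^2+O(w^4)$. The component $f_y$ then gives $B+2=O(w^4)$. Outside this strip, $W$ can be lowered to zero without closing the gap, which proves (c).

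## Appendix B: Proof of the Lemma

We derive two exact sum rules for a zero mode, and then show that the two sums cannot both be small.

### 1. Sum rules

If the chain is gapless, then $\hat H\psi=0$ has a nonzero bounded solution for some $k$. To see this, use Schnol's theorem to take polynomially bounded solutions at energies tending to zero. Recenter and normalize each at a maximum of $|\psi_j|e^{-\delta|j|}$, and pass to a convergent subsequence as $\delta\to0$.

Multiply the equation by $\psi_j^\dagger\tau_a$ and take the real part:

$$h_a|\psi_j|^2=-w(b_j+b_{j-1}),\qquad b_j=\mathrm{Re}\,\psi_j^\dagger\tau_a\psi_{j+1}.$$

Alternating sums of this identity telescope. For an interval $\Lambda$, define

$$Z=\sum_{j\in\Lambda}(-1)^j|\psi_j|^2\begin{pmatrix}1&e^{ik_j}\\e^{-ik_j}&1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

The cases $a=2$ and $a=1$ give

$$
|\Delta\,\mathrm{tr}Z|+|s\,\mathrm{tr}JZ|\lesssim\max_{j\in\partial\Lambda}|\psi_j|^2, \tag{B1}
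$$

where $\partial\Lambda$ consists of the two end sites and their outer neighbors.

In the $\tau_3$ basis, set $\phi^1_j=\psi^1_j$, $\phi^2_j=(-1)^j\psi^2_j$ and $\Phi^a_j=\phi^a_j\,(1,e^{-ik_j})^T$. Then $Z=\sum_{j\in\Lambda}\sum_a(-1)^j\Phi_j^a\Phi_j^{a\dagger}$, and

$$
e^{ik_j}\Phi_j^a=(\mathcal S\Phi^a)_j+O(\eta|\psi_j|),\qquad \mathcal S(\theta)=\begin{pmatrix}(2\mu_0+4w\cos\theta)/t&-1\\1&0\end{pmatrix}. \tag{B2}
$$

Here $\mathcal S$ is the zero-energy transfer matrix of $A_\theta$. Functions of $\theta$ act on sequences by convolution with their Fourier coefficients.

### 2. Reduction of the transfer matrix

This step is Eliasson's KAM scheme [19], written with the estimates we need. Let $\|F\|_r=\sum_l\|F_l\|e^{r|l|}$, where the Fourier index $l$ may be half-integer. Fix a small $\epsilon_0$ and put

$$\epsilon_m=\epsilon_0^{(3/2)^m},\qquad r_m=2000^{-m},\qquad M_m=4|\ln\epsilon_m|/r_m\lesssim|\ln\epsilon_m|^{20}.$$

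We construct $G(\theta)\in SL(2,\mathbb R)$, with $G(\theta+2\pi)=\pm G(\theta)$, such that

$$G(\theta+Q)^{-1}\mathcal S(\theta)G(\theta)=S+F(\theta).$$

The matrix $S\in SL(2,\mathbb R)$ is constant and bounded, and $\|F\|_{r_m}\le\epsilon_m$ at the start of step $m$. For $m=0$ this holds with $G=1$ once $w$ is small.

Write $\epsilon=\epsilon_m$. Call $S$ *resonant to order $M$* if it has an eigenvalue $\lambda$ with $|\lambda^2-e^{inQ}|<\epsilon^{0.1}$ for some $0<|n|\le M$. Each step has two parts.

*Rotation.* If $S$ is not resonant to order $M_m$, do nothing and set $(r,M)=(r_m,M_m)$.

Otherwise, the condition on $\beta$ implies that $S$ is elliptic with $|\lambda^2-1|\gtrsim1/|n|$. Thus $S=Pe^{\rho J}P^{-1}$ with $P\in SL(2,\mathbb R)$ and $\|P\|^2\lesssim|n|$. Choose the sign of $n$ so that $e^{2i\rho}$ is close to $e^{inQ}$. Replace $G$ by $GPe^{n\theta J/2}$, and set $(r,M)=(r_m/1000,\,1000M_m)$.

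The new constant matrix $e^{(\rho-nQ/2)J}$ is within $\epsilon^{0.1}$ of $\pm1$, so it is not resonant to order $M$. The new factor of $G$ has $r$-norm $\lesssim|n|^{1/2}\epsilon^{-0.002}$, which is at most $\epsilon^{-0.0025}$.

In both cases, using $\sum_{m'\le m}|\ln\epsilon_{m'}|\le3|\ln\epsilon|$, we have

$$
\|F\|_r\le\epsilon^{0.99},\qquad\|G^{\pm1}\|_r\le\epsilon^{-0.01},\qquad e^{-rM}=\epsilon^4, \tag{B3}
$$

and $S$ is not resonant to order $M$.

*Averaging.* Write $S+F=Se^{g}$, and solve

$$S^{-1}Y(\theta+Q)S-Y(\theta)=\sum_{0<|l|\le M}g_le^{il\theta}$$

for a real traceless $Y$. By Cramer's rule and nonresonance, each Fourier mode is amplified by at most $O(M\epsilon^{-0.2})$. Hence $\|Y\|_r\le\epsilon^{0.77}$.

Replace $G$ by $Ge^Y$ and $S$ by $Se^{g_0}$. In the norm $\|\cdot\|_{r/2}$, the quadratic remainder is $O(\epsilon^{1.54})$ and the Fourier tail is $O(\epsilon^{2.99})$. Since $r_{m+1}\le r/2$, the induction closes.

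*Spacing of rotations.* After a rotation at step $m'$, $S$ stays within $O(\epsilon_{m'}^{0.1})$ of $\pm1$ until the next rotation. That rotation therefore has $|n|\gtrsim\epsilon_{m'}^{-0.1}$. Until it occurs, $\|G\|_{C^2}\le\epsilon_{m'}^{-0.02}$. This follows from (B3) at step $m'$ and the bound $\|Y\|_{C^2}\le M^2\epsilon^{0.77}$ at each averaging.

### 3. A lower bound that survives all resonances

Define

$$T_GX=\int_0^{2\pi}\frac{d\theta}{2\pi}\,G(\theta+\pi)XG(\theta)^T,\qquad\nu(X)=|\mathrm{tr}X|+|\mathrm{tr}JX|.$$

Let $\mathcal C$ be the set of matrices $X=aX_0+bJ$, with $a,b\in\mathbb C$ and $X_0$ real, symmetric and nonnegative. It contains every nonnegative Hermitian matrix, and $\|X\|\le\nu(X)$ on it. We claim that, at every stage of the construction,

$$
\nu(T_GX)\ge\tfrac12\nu(X)\qquad\text{for all }X\in\mathcal C. \tag{B4}
$$

For $G=1$ this holds with constant 1. An averaging lowers the constant by at most $O(\|G\|_0^2\|Y\|_0)=O(\epsilon^{0.75})$.

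For a rotation, $e^{n(\theta+\pi)J/2}Xe^{-n\theta J/2}$ is the sum of the constant

$$\bar X=J^n\big(\tfrac12\mathrm{tr}X+bJ\big)$$

and harmonics $e^{\pm in\theta}$ of size $O(\|X\|)$. The matrix $\bar X$ is a combination of $1$ and $J$, with $\nu(\bar X)=\nu(X)$. Since $PJP^T=J$ and $\mathrm{tr}PP^T\ge2$,

$$P\bar XP^T\in\mathcal C,\qquad\nu(P\bar XP^T)\ge\nu(X).$$

The constant part contributes $T_G(P\bar XP^T)$, and so causes no loss.

Two integrations by parts bound the contribution of the harmonics by a constant times

$$\frac{\|P\|^2}{n^2}\,\sup_\theta\big\|\partial_\theta^2\,[G(\theta+\pi)\otimes G(\theta)]\big\|\;\|X\| .$$

At the first rotation, $G$ is $C^2$-close to the identity and this is $O(\epsilon_0^{1/2})\|X\|$. At later rotations, the spacing estimate makes it $O(\epsilon_{m'}^{0.06})\|X\|$. The losses sum to less than $1/2$ for small $\epsilon_0$, which proves (B4).

### 4. Proof of part (i)

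Take $\eta_0\le\epsilon_0^{1/2}$, and let $m$ be the last step with $\epsilon=\epsilon_m\ge\eta^2$. Then $\epsilon<\eta^{4/3}$. Use the data (B3) of this step. Put $z^a=G^{-1}\Phi^a$, and normalize $z=(z^1,z^2)$ by $\sup_l|z_l|=1$. Equation (B2) gives

$$|(e^{ik_l}-S)z_l|\le\sum_pe_p|z_{l-p}|,\qquad\sum_pe_pe^{r|p|}\lesssim\epsilon^{0.99}+\eta\,\epsilon^{-0.02}\lesssim\epsilon^{0.48},$$

with $e_p\ge0$.

Call $l$ *singular* if $e^{ik_l}$ is within $\epsilon^{0.1}/10$ of an eigenvalue of $S$. Distinct singular sites are more than $M$ apart. For the same eigenvalue this follows from the condition on $\beta$, and for different eigenvalues from nonresonance.

At all other sites, $\|(e^{ik_l}-S)^{-1}\|\lesssim\epsilon^{-0.2}$. There the inequality above is a contraction with factor at most $\epsilon^{1/4}$, also in the weighted norm. This has three consequences:

- $|z_l|\le\epsilon^{1/4}$ at nonsingular sites.
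- Some singular site $l_0$ has $|z_{l_0}|\ge1/2$.
- $|z_l|\le e^{-rd(l)}$, where $d$ is the distance to the singular set.

For the last bound, apply the contraction to $\sup_l|z_l|e^{r\min(d(l),L)}$ and let $L\to\infty$.

Choose $\Lambda=\{j:|j-l_0|\le M/2\}$. On $\partial\Lambda$ we have $|\Phi_j|\le\|G\|_re^{-rd(j)}\lesssim\epsilon^{1.99}$. The right side of (B1) is therefore $O(\epsilon^{3.98})=O(\eta^5)$.

Inside $\Lambda$, $\Phi^a_j=G_{j-l_0}z^a_{l_0}+O(\epsilon^{0.24})$. By Parseval's identity,

$$
Z=e^{i\pi l_0}\,T_GX+O(M\epsilon^{0.23}),\qquad X=\sum_az^a_{l_0}z^{a\dagger}_{l_0}. \tag{B5}
$$

Since $X\ge0$ and $\mathrm{tr}X\ge1/4$, Eq. (B4) gives $\nu(Z)\ge1/10$. One of the two traces in (B1) is thus at least $1/20$. Hence $\min(|s|,|\Delta|)\lesssim\eta^5$, which proves (i).

### 5. Proof of part (ii)

Choose $\epsilon_0$ small depending on $n$, and then $w$ small. As $w\to0$, $\mu_0$ tends to $t\cos(\pi\{n\beta\})$. Step 0 is then a rotation by $\pm n$.

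No further rotation occurs. To show this, we use three standard properties of the fibered rotation number $\varrho$ (see [13] and Sec. 2 of [14]):

- In gap $n$, $2\varrho=\pm nQ$ modulo $2\pi$.
- A rotation by $n'$ shifts $2\varrho$ by $n'Q$, while averaging leaves it unchanged.
- If the transfer matrix is within $\delta$ of $\pm1$, then $2\varrho=O(\delta)$ modulo $2\pi$.

After step 0, $2\varrho$ equals $0$ or $\pm2nQ$ and is $O(\epsilon_0^{0.1})$, so it vanishes. A later rotation would give $n'Q=O(\epsilon_m^{0.1})$ modulo $2\pi$, with $0<|n'|\le M_m$. The condition on $\beta$ excludes this.

Consequently $G=Pe^{\pm n\theta J/2}[1+O(\epsilon_0^{1/2})]$ at all steps, and

$$T_GX=\pm P\bar XP^T+O(|n|\epsilon_0^{1/2}).$$

For even $n$, $|\mathrm{tr}(P\bar XP^T)|\ge\mathrm{tr}X$. For odd $n$, $|\mathrm{tr}(JP\bar XP^T)|=\mathrm{tr}X$. Equations (B5) and (B1) then give $|\Delta|\lesssim\eta^5$ in the first case and $|s|\lesssim\eta^5$ in the second. ∎

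## Appendix C: Parity of the Chern Number

If the system is gapped, Eq. (5) shows that $W\in I_n$ for some $n$. Replace $\beta$ by a close rational approximant. This preserves the gap, $C$ and $n$ [16].

At $\theta=0$ the model is symmetric under inversion, which acts trivially on the orbitals. For an inversion-symmetric band insulator, $(-1)^C$ is the product of the parities of the occupied states at the four invariant momenta [20]. Thus $(-1)^C=\zeta[H(0)]\,\zeta[H(\pi)]$, where $\zeta$ is the product over the two invariant values of $k_y$.

Let $\zeta_\pm(\theta)$ be this product for the positive and negative bands of $A_\theta$, at $\theta=0,\pi$. The product over all bands, $\zeta_{\rm all}=\zeta_+\zeta_-$, does not depend on the Hamiltonian.

The negative bands have Chern number $\pm n$ on the $(\theta,k_y)$ torus [21]. The same parity formula therefore gives $\zeta_-(0)\zeta_-(\pi)=(-1)^n$. By Eq. (5),

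$$\zeta[H(0)]=\zeta_-(0)\,\zeta_+(\pi)=(-1)^n\zeta_{\rm all}.$$

At $k_x=\pi$ we have $s=0$ and $\Delta=8/\sqrt{17}>W/2$. The chain can be deformed to $\Delta\tau_2$ while keeping both the gap and inversion symmetry. Hence $\zeta[H(\pi)]=\zeta_{\rm all}$, and $(-1)^C=(-1)^n$. ∎
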